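\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Limits and Exact Rates for the Power of Invariant Tests\\ under Arbitrary Covariance Models}
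\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The power of a test for correlation in a linear regression can tend to zero as the correlation becomes strong. \citet{PP17} determined the limiting power of invariant tests when the covariance matrix concentrates in one direction, under further conditions if that direction lies on the boundary of the rejection region. We remove these assumptions on the covariance model. A flag of subspaces takes the place of the single direction, and it determines not only the limiting power but also the exact rate of convergence, with its constant. For a class of rejection regions that includes all semialgebraic ones we find every accumulation point of the power, and a necessary and sufficient condition for the zero-power trap, with no exceptional cases. For ratios of quadratic forms we obtain the exact rate at every critical value, and we identify a test whose type II error is asymptotically as small as possible. Applications cover arbitrary spatial weights matrices, the boundary case for spatial lag models left open by Preinerstorfer and P\"otscher, and autoregressive errors.
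\end{abstract}

\section{Introduction}

Tests for correlation among the disturbances of a linear regression may lose all their power just when the correlation is strongest. This \emph{zero-power trap} was established by \citet{K85} for the Durbin--Watson test and by \citet{K05} for the Cliff--Ord test. For the former test, \citet{Z89} and \citet{LR00} treated the cases that Kr\"amer had excluded. \citet{M10} proposed to explain the phenomenon by the position of a single vector $e$ relative to the rejection region; see also \citet{My12}. The most general results known to us are those of \citet{PP17}, henceforth PP. Suppose that the covariance matrix, divided by its largest eigenvalue, converges to $ee'$. Their Theorem 2.7 then says that the power of an invariant test $\varphi$ tends to $\varphi(e)$ if $\varphi$ is continuous at $e$. When all directions orthogonal to $e$ share one scale, they also treat tests that are invariant under addition of $e$ (Theorem 2.16), and test statistics that attain the critical value at $e$ and have a polynomial leading term there (Theorem 2.18). \citet{M12} and \citet{P23} study the set of design matrices for which the trap occurs, and the latter paper constructs tests that avoid it, again under rank-one concentration.

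This theory leaves several gaps. Rank-one concentration fails for seasonal autoregressions and for the row-standardized weights matrix of a disconnected network. The single-scale condition fails already for a second-order autoregression with a double root. Rejection regions with a corner at $e$ are in general not covered, and PP leave the boundary case open for spatial lag models. Finally, their theorems do not say how fast the power approaches its limit.

The present paper develops a theory that needs no assumption on the covariance model.
\begin{enumerate}
\item[(i)] Along subsequences, every covariance model gives rise to a flag $F_1\subset\dots\subset F_s$ of subspaces. Theorem \ref{flag} shows that $F_1$ governs the limiting power, and that the first $F_l$ near which the test is not constant governs the exact rate. For a continuous test statistic, and under a mild condition on the errors, this gives the order of the power at all but at most $2n$ critical values, where $n$ is the sample size.
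\item[(ii)] For a large class of rejection regions, Theorem \ref{tame} gives all accumulation points of the power, and a necessary and sufficient condition for the trap, whatever the position of the region. For semialgebraic tests the limit can be read off from finitely many polynomials (Theorem \ref{poly}).
\item[(iii)] Under the covariance assumptions of PP, Theorem \ref{direc} replaces continuity and Taylor expansions by the existence of directional limits. For elliptical errors and under an off-diagonal condition of PP, it also characterizes the measurable tests that have a limiting power at all.
\item[(iv)] For ratios of quadratic forms, Theorem \ref{quad} gives the exact asymptotics at every critical value, and two-sided bounds that hold uniformly over all covariance matrices. Proposition \ref{opt} identifies a test that is asymptotically optimal as the correlation becomes strong.
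\end{enumerate}

Several ingredients are borrowed. Rescaling the data by means of invariance, and reducing the errors to their angular part, are ideas of PP. Concentration spaces of higher dimension occur in \citet{PP16}, in a different testing problem. Describing degenerating positive definite matrices by flags is classical in the theory of Satake--Furstenberg compactifications; see \citet{N03}. The tube estimate behind Theorem \ref{tame} is of Vitushkin's type \citep[Corollary 5.7]{YC04}, and volumes of Hausdorff limits of definable sets have been studied in tame geometry, e.g., by \citet{G07}. The last part of Theorem \ref{poly} is an application of \citet{CLR00}. The last part of Theorem \ref{direc} adapts the converse of Fatou's theorem due to \citet{L43} and \citet{R78}.

Section \ref{general} sets out the framework and states the main results. Section \ref{ext} discusses extensions and limitations. Sections \ref{spatial} and \ref{ts} contain the applications to spatial and to time series regressions. Proofs are in Appendices \ref{appA} and \ref{appB}, and two auxiliary lemmata are in Appendix \ref{appC}.

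\section{The behavior of the power function: arbitrary covariance models}\label{general}

\subsection{Framework}

We consider the model
\begin{equation}\label{model}
\mathbf y=X\beta+\sigma L(\rho)\z,\qquad \beta\in\R^k,\quad 0<\sigma<\infty,\quad \rho\in[0,a),
\end{equation}
where $X$ is a fixed $n\times k$ matrix of rank $k$, $0\le k<n$, $n\geq 2$, and $0<a<\infty$. The distribution of $\z$ does not depend on the parameters. Each $L(\rho)$ is a nonsingular $n\times n$ matrix, and $\Sigma(\rho)=L(\rho)L(\rho)'$ satisfies $\Sigma(0)=I_n$. The null hypothesis is $\rho=0$. This is the setting of Assumption 3 in PP, except that we need no moments of $\z$. Nothing is assumed about the map $\rho\mapsto L(\rho)$ unless we say so. The sample size is fixed throughout.

A test is a Borel function $\varphi:\R^n\to[0,1]$. A test, statistic, or set is \emph{invariant} if it is unchanged by the maps $y\mapsto\gamma y+X\theta$ with $\gamma\ne0$ and $\theta\in\R^k$. The power of an invariant test is
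\[
\pow(\rho)=E\varphi(L(\rho)\z),
\]
regardless of $\beta$ and $\sigma$. Put $m=n-k$, let the rows of $C_X$ be an orthonormal basis of $\spn(X)^\perp$ (with $C_X=I_n$ if $k=0$), and set
\[
\Omega(\rho)=C_X\Sigma(\rho)C_X',\qquad \psi(x)=\varphi(C_X'x)\quad(x\in\R^m).
\]
Then $\varphi(y)=\psi(C_Xy)$, and $\psi(\gamma x)=\psi(x)$ for $\gamma\neq0$. An invariant test stays invariant when $\spn(X)$ is made smaller. Every result may therefore also be applied with fewer regressors, in particular with $k=0$.

We write $\upsilon$ for the uniform distribution on the unit sphere, $\vol$ for Lebesgue measure, and $\BB$ for the closed unit ball of $\R^n$. Further, $\Pi_F$ is the orthogonal projection onto $F$, $\gamma_d$ is the standard normal density on $\R^d$, and $\G$ is a standard normal vector of suitable dimension. Eigenvalues of a symmetric matrix are ordered as $\lambda_1\le\lambda_2\le\cdots$. We write $x_j\sim y_j$ if $x_j/y_j\to1$, and $x_j\asymp y_j$ if the ratio is eventually bounded away from zero and infinity. The following assumption is maintained unless stated otherwise.

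\begin{assumptionA}
$\Pr(\z=0)=0$, and $\z/\|\z\|$ has a density $g$ with respect to $\upsilon$.
\end{assumptionA}

The assumption holds if $\z$ has a Lebesgue density. It holds with $g\equiv1$ if $\z$ is spherically symmetric with no atom at the origin, and we call $g\equiv 1$ the \emph{elliptical case}. The power depends on the law of $\z$ only through $g$ (PP, Remark 3.1). We therefore replace $\|\z\|$ by an independent $\chi_n$-distributed variable, after which $\z$ has the density $p(z)=g(z/\|z\|)\gamma_n(z)$.

For comparison we record the conditions that PP impose on $\Sigma$. Here $e$ is a unit vector, $\Pi=I_n-ee'$, and limits are taken as $\rho\to a$:
\begin{itemize}
\item[(C1)] $\Sigma(\rho)/\lambda_n(\Sigma(\rho))\to ee'$.
\item[(C2)] $c(\rho)^2\,\Pi\Sigma(\rho)\Pi\to V$ for some positive function $c$ and some matrix $V$ of rank $n-1$.
\end{itemize}
Condition (C1) is their Assumption 1. By their Lemma 2.14, (C2) is equivalent to their Assumption 4.

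\subsection{Main results}

\subsubsection{Limits and exact rates: a generalization of Theorems 2.7 and 2.16 in PP}

Call a sequence $\rho_j\to a$ \emph{graded} if there is a factorization
\begin{equation}\label{graded}
C_XL(\rho_j)=H_jD_jU_j,\qquad D_j=\diag(\tau_{1j}I_{m_1},\dots,\tau_{sj}I_{m_s}),
\end{equation}
with the following properties. The $m\times m$ matrices $H_j$ converge to a nonsingular matrix $H$. The $m\times n$ matrices $U_j$ have orthonormal rows and converge to some $U$. The scales $\tau_{lj}$ are positive, and $\tau_{l+1,j}/\tau_{lj}\to0$ for $l<s$. This notion places no restriction on the model:

\begin{lemma}\label{subseq}
Every sequence $\rho_j\to a$ has a graded subsequence.
\end{lemma}

Given \eqref{graded}, let $d_l=m_1+\dots+m_l$ with $d_0=0$, and let $F_l$ be the span of the first $d_l$ columns of $H$. Thus $F_1\subset\dots\subset F_s=\R^m$. The rate attached to $F_l$ is
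\[
\delta_{lj}=\prod_{i<l}\left(\tau_{lj}/\tau_{ij}\right)^{m_i}.
\]
Let $p_U$ be the density of $U\z$. If $g$ is continuous, we take the version that is continuous outside the origin. Split $x\in\R^m$ into blocks $(x_-,x_0,x_+)$ of lengths $d_{l-1}$, $m_l$, and $m-d_l$, and define a measure $\nu_l$ on $F_l$ by
\begin{equation}\label{nu}
\int f\,d\nu_l=\int_{\R^m}f\big(H(x_-,x_0,0)\big)\,p_U(0,x_0,x_+)\,dx .
\end{equation}
For $l=1$ the block $x_-$ is absent and $\nu_1$ is a probability measure. For $l\geq2$ we use $\nu_l$ only when $g$ is continuous. In the elliptical case $p_U=\gamma_m$.

We say that $\psi$ is \emph{continuous across} a subspace $F$ if, for Lebesgue almost every $x\in F$, we have $\psi(x+h)\to\psi(x)$ as $h\to0$ in $F^\perp$. For $F=\R^m$ this is no condition.

\begin{theorem}\label{flag}
Let $\varphi$ be an invariant test and let $\rho_j\to a$ be graded.
\begin{enumerate}
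\item If $\psi$ is continuous across $F_1$, then $\pow(\rho_j)\to\int\psi\,d\nu_1$.
\item Let $g$ be continuous and $2\le l\le s$. Suppose that $\psi$ equals a constant $\psi_0$ on a neighborhood of $F_{l-1}\setminus\{0\}$ and is continuous across $F_l$. Then $\psi-\psi_0$ is $\nu_l$-integrable, and
\[
\frac{\pow(\rho_j)-\psi_0}{\delta_{lj}}\longrightarrow\int(\psi-\psi_0)\,d\nu_l .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 2.7 and 2.16 of PP correspond to the two extreme cases of Part 1.

(i) Under (C1) with $e\notin\spn(X)$ we have $F_1=\spn(C_Xe)$, and the limit is $\varphi(e)$ whenever $\varphi$ is continuous at $e$. (An invariant test that is continuous at a point of $\spn(X)$ is constant.) This is the conclusion of their Theorem 2.7. For errors that violate Assumption A see Remark \ref{discrete}.

(ii) Suppose that (C2) holds and $\varphi(y+e)=\varphi(y)$ for all $y$. We may then replace $X$ by $e$, which gives $s=1$ and $F_1=\R^{n-1}$. Part 1 applies to every such test. It yields the accumulation points in their Theorem 2.16, without their requirement that the density of $\z$ be almost everywhere continuous.

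(iii) Part 2 has no counterpart in PP, even under (C1) and (C2).
\end{remark}

PP show that the limiting power jumps from one to zero when the critical value passes $T(e)$. In general this jump is one of several transitions, at each of which the order of the power changes.

\begin{corollary}\label{stair}
Let $T$ be an invariant statistic that is continuous outside $\spn(X)$, and let $\varphi=\one\{T>\kappa\}$. Let $g$ be continuous and positive, and let $\rho_j\to a$ be graded. Denote by $\kappa_l^-$ and $\kappa_l^+$ the minimum and the maximum of $T(C_X'x)$ over $x\in F_l\setminus\{0\}$.
\begin{enumerate}
\item If $\kappa_1^-<\kappa<\kappa_1^+$, then $\pow(\rho_j)$ is eventually bounded away from zero and one.
\item If $\kappa_{l-1}^+<\kappa<\kappa_l^+$ for some $l\ge2$, then $\pow(\rho_j)\asymp\delta_{lj}$.
\item If $\kappa_l^-<\kappa<\kappa_{l-1}^-$ for some $l\ge2$, then $1-\pow(\rho_j)\asymp\delta_{lj}$.
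\end{enumerate}
The sequences $\pow(\rho_j)$, $\pow(\rho_j)/\delta_{lj}$, and $(1-\pow(\rho_j))/\delta_{lj}$ converge for all but countably many $\kappa$ in the respective range. They converge for all such $\kappa$ if $T$ is real analytic outside $\spn(X)$.
\end{corollary}

Since $F_s=\R^m$, the only nontrivial critical values left out are the at most $2m$ numbers $\kappa_l^\pm$. The results that follow apply at these values too.

\subsubsection{The boundary case for arbitrary covariance models}

Call a Borel set $\Phi\subseteq\R^n$ \emph{tame} if its boundary is contained in a closed Lebesgue null set $Z$ with the following property: for some $N\geq1$, the intersection of $Z$ with any affine subspace of $\R^n$ has at most $N$ connected components.

Every set definable in an o-minimal expansion of the real field is tame. Indeed, its boundary has dimension less than $n$, and the number of components is bounded in any definable family \citep[Section 4]{DM96}. This covers all semialgebraic sets. It also covers $\{T>\kappa\}$ if $T$ is invariant and real analytic outside $\spn(X)$, or if $T$ is built from polynomials by arithmetic operations, $\exp$, $\log$, and suprema over semialgebraic parameter sets.

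For a nonempty invariant set $\Phi$, let $K(\rho)$ be the closure of the cone $L(\rho)^{-1}\Phi$. Closed cones are said to converge if their intersections with $\BB$ converge in Hausdorff distance. They then form a compact metric space. Let $r(\rho)$ be the supremum of the radii of the open balls contained in $\BB\cap L(\rho)^{-1}\Phi$, or zero if there are none. Equivalently, $r(\rho)$ is the relative size of the largest homothetic copy of the ellipsoid $\{y:y'\Sigma(\rho)^{-1}y<1\}$ that fits into the intersection of this ellipsoid with $\Phi$. It depends only on $\Phi$ and $\Sigma(\rho)$.

\begin{theorem}\label{tame}
Let $\Phi$ be a nonempty, invariant, and tame rejection region, and let $\rho_j\to a$.
\begin{enumerate}
\item If $K(\rho_j)\to K$, then $\pow(\rho_j)\to\Pr(\z\in K)$. Hence the accumulation points of $\pow(\rho)$ as $\rho\to a$ are exactly the numbers $\Pr(\z\in K)$, where $K$ runs through the accumulation points of $K(\rho)$.
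\item Let $g>0$ almost everywhere. For $K$ as in Part 1, $\Pr(\z\in K)$ equals zero if $K$ has empty interior, equals one if $K=\R^n$, and lies in $(0,1)$ otherwise. Moreover,
\[
\pow(\rho_j)\to0\quad\text{if and only if}\quad r(\rho_j)\to0 .
\]
\item In the elliptical case, $r(\rho)^n\le\pow(\rho)\le C_nN\,r(\rho)$ for every $\rho$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{theorem}

Part 2 is a trichotomy of the kind that \citet{M10} sought, valid for every covariance model. To make the limit explicit, consider invariant tests of the form
\begin{equation}\label{signs}
\varphi(y)=\vartheta\big(\sgn P_1(y),\dots,\sgn P_J(y)\big),
\end{equation}
where the $P_i$ are nonzero homogeneous polynomials and $\vartheta:\{-1,0,1\}^J\to[0,1]$ is arbitrary. The indicator of any semialgebraic invariant set has this form, because for large $t$ the sign of a polynomial at $ty$ is determined by the signs of its homogeneous components at $y$.

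We say that a matrix function has a \emph{Puiseux expansion} if, for $\rho$ near $a$, it is the sum of a convergent series $\sum_{i\ge i_0}M_i(a-\rho)^{i/q}$ with integers $i_0$ and $q\ge1$. Rational functions of $\rho$ are examples. Below, $\|P\|$ is the Euclidean norm of the coefficients of a polynomial $P$.

\begin{theorem}\label{poly}
Let $\varphi$ be an invariant test of the form \eqref{signs}.
\begin{enumerate}
\item Every sequence $\rho_j\to a$ has a subsequence along which $P_i\circ L(\rho_j)/\|P_i\circ L(\rho_j)\|$ converges to a polynomial $P_i^*$ for each $i$. Along any such subsequence,
\[
\pow(\rho_j)\to E\,\vartheta\big(\sgn P_1^*(\z),\dots,\sgn P_J^*(\z)\big).
\]
\item If $L$ has a Puiseux expansion, this formula gives $\lim_{\rho\to a}\pow(\rho)$, with $P_i^*$ the first nonzero coefficient in the expansion of $P_i\circ L(\rho)$. The limit of the power exists for every distribution of $\z$, even if Assumption A fails.
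\item In the elliptical case, let $\Sigma$ have a Puiseux expansion. Then the limit $\pow(a-)$ exists, and either $\pow$ is constant near $a$, or
\[
\pow(\rho)-\pow(a-)\sim C\,(a-\rho)^{\alpha_1}|\log(a-\rho)|^{\alpha_2}
\]
for some $C\ne0$, some rational $\alpha_1>0$, and some integer $\alpha_2\ge0$.
\end{enumerate}
\end{theorem}

\begin{example}
Logarithms do occur. Let $n=3$, $k=0$, $a=1$, $\Sigma(\rho)=\diag(1,1,(1-\rho)^2)$, and $\Phi=\{y_1^2y_2^2<y_3^4\}$. The probability $\Pr(|\G_1\G_2|<x)$ is asymptotic to $(2/\pi)x|\log x|$ as $x\to0$, and is bounded by a multiple of $x(1+|\log x|)$. Conditioning on $\G_3$ gives $\pow(\rho)\sim(4/\pi)(1-\rho)^2|\log(1-\rho)|$. $\square$
\end{example}

\subsubsection{Measurable tests: a generalization of Theorem 2.18 in PP and a converse}

In this subsection only, we assume (C1) and (C2) with the same $e$. Put
\[
b(\rho)=\lambda_n(\Sigma(\rho))^{-1/2}L(\rho)'e,\qquad \Lambda(\rho)=c(\rho)\Pi L(\rho).
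\]
Both stay bounded as $\rho\to a$. For $h\in e^\perp$ let $\varphi_e(h)=\limsup_{r\downarrow0}\varphi(e+rh)$. We say that $\varphi$ \emph{has directional limits at $e$} if this is a limit for almost every $h\in e^\perp$.

\begin{theorem}\label{direc}
Assume (C1) and (C2), and let $\varphi$ be an invariant test.
\begin{enumerate}
\item Suppose $\varphi$ has directional limits at $e$, as does the indicator of every tame invariant set. Then the accumulation points of $\pow(\rho)$ as $\rho\to a$ are exactly the numbers
\begin{equation}\label{dirlim}
E\,\varphi_e\big(\Lambda\z/b'\z\big),
\end{equation}
where $(b,\Lambda)$ runs through the accumulation points of $(b(\rho),\Lambda(\rho))$.
\item If $g>0$ almost everywhere and $b\notin\spn(\Lambda')$, then \eqref{dirlim} equals zero (one) if and only if $\varphi_e=0$ ($\varphi_e=1$) almost everywhere on $e^\perp$.
\item In the elliptical case, let $\Sigma$ be continuous and let $\Lambda(\rho)b(\rho)\to0$. Let $\w$ be uniform on the unit ball of $e^\perp$. Then, with no further condition on $\varphi$, and for any number $\pi_0$,
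\[
\lim_{\rho\to a}\pow(\rho)=\pi_0\quad\text{if and only if}\quad\lim_{r\downarrow0}E\,\varphi(e+rV^{1/2}\w)=\pi_0 .
\]
\end{enumerate}
\end{theorem}

Theorem 2.18 of PP concerns $\varphi=\one\{T>T(e)\}$, where $T(e+h)=T(e)+D(h)+o(\|h\|^q)$ and $D$ is a homogeneous polynomial of degree $q$ that does not vanish identically on $e^\perp$. Such a test has directional limits, with $\varphi_e=\one\{D>0\}$ almost everywhere, and \eqref{dirlim} reduces to their formulas. The condition $\Lambda(\rho)b(\rho)\to0$ is the one in Part 3 of their theorem. They verify it for first-order autoregressions and for spatial error models with symmetric weights. In these models, with elliptical errors, the limiting power of a rejection region thus exists precisely when the region has a Lebesgue density at $e$ with respect to the ellipsoids determined by $V$, and it equals that density.

\begin{example}
Let $T=\max(T_1,T_2)$, where $T_1$ and $T_2$ are invariant and equal $\kappa$ at $e$. Suppose they are differentiable at $e$ with linearly independent gradients $t_1$ and $t_2$. Then $T$ has no polynomial leading term at $e$. In the elliptical case with $\Lambda(\rho)b(\rho)\to0$, formula \eqref{dirlim} shows that $\{T>\kappa\}$ has limiting power $1/2+\theta/(2\pi)$, where $\theta$ is the angle between $V^{1/2}t_1$ and $V^{1/2}t_2$. $\square$
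\end{example}

\subsubsection{Tests based on ratios of quadratic forms}

We return to arbitrary covariance models. For a symmetric $m\times m$ matrix $B$, let
\[
T_B(y)=y'C_X'BC_Xy/\|C_Xy\|^2
\]
outside $\spn(X)$, and let $T_B=\lambda_1(B)$ on $\spn(X)$. The Durbin--Watson, Cliff--Ord, and point-optimal invariant tests have the form $\one\{T_B>\kappa\}$. We exclude trivial tests by assuming $\lambda_1(B)\le\kappa<\lambda_m(B)$. The test then rejects exactly when $y'Ay>0$, where
\begin{equation}\label{A}
A=C_X'(B-\kappa I_m)C_X .
\end{equation}
The eigenvalues of $(B-\kappa I_m)\Omega(\rho)$ are real, and the largest is positive by Sylvester's law of inertia. Divide them by the largest one, and denote the ratios by $1=\theta_1(\rho)\ge\dots\ge\theta_m(\rho)$.

\begin{theorem}\label{quad}
Let $\varphi=\one\{T_B>\kappa\}$ with $\lambda_1(B)\le\kappa<\lambda_m(B)$, and put $\Delta(\rho)=\prod_{i:\,\theta_i(\rho)<-1}|\theta_i(\rho)|^{-1/2}$.
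\begin{enumerate}
\item There are positive constants $c_m$ and $C_m$, depending only on $m$, such that for every $\rho$
\[
c_m(\inf g)\,\Delta(\rho)\le\pow(\rho)\le C_m(\sup g)\,\Delta(\rho).
\]
\item If $g>0$ almost everywhere, then $\pow(\rho_j)\to0$ if and only if $\theta_m(\rho_j)\to-\infty$.
\item In the elliptical case, suppose $\theta_i(\rho_j)\to\theta_i^*\in[-\infty,1]$ for each $i$, as is always true along a subsequence. Let $I=\{i:\theta_i^*=-\infty\}$ have $d$ elements, and put $\mathbf Q=\sum_{i\notin I}\theta_i^*\G_i^2$. Then
\[
\pow(\rho_j)\sim\frac{E\big(\mathbf Q^{d/2}\,\one\{\mathbf Q>0\}\big)}{2^{d/2}\,\Gamma(d/2+1)}\;\prod_{i\in I}|\theta_i(\rho_j)|^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The remedies for the trap in PP and in \citet{P23} rest on (C1). The next result provides one that does not, and that is optimal in a strong sense. It concerns the limit of the point-optimal tests of \citet{Ki85} as their target alternative tends to $a$. Tuning a test to the boundary in this way is an old idea for first-order autoregressions; compare \citet{BW73}. Put $\Xi(\rho)=\lambda_1(\Omega(\rho))\Omega(\rho)^{-1}$. This matrix has largest eigenvalue one, so it always converges along subsequences.

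\begin{proposition}\label{opt}
In the elliptical case, let $\Xi(\rho_j)\to\Xi\ne I_m$ and $0<\alpha<1$. Let $\pow^*$ be the power of the size-$\alpha$ test based on $T_B$ with $B=-\Xi$. Let $\overline{\pow}(\rho)$ be the largest power at $\rho$ of any invariant test of level $\alpha$. Then, for some $0<C<\infty$,
\[
1-\pow^*(\rho_j)\sim1-\overline{\pow}(\rho_j)\sim C\,(\det\Xi(\rho_j))^{1/2}.
\]
In particular, $\liminf\pow^*(\rho_j)\ge\alpha$. Moreover, $\pow^*(\rho_j)\to1$ if $\Xi$ is singular, and otherwise no invariant test of level $\alpha$ has power tending to one along $\rho_j$.
\end{proposition}

\section{Extensions and limitations}\label{ext}

\begin{remark}\label{discrete}
\emph{(Other error distributions)} Drop \eqref{model} and Assumption A, and suppose only that $\mathbf u=\mathbf y-X\beta$ has mean zero and covariance matrix $\sigma^2\Sigma(\rho)$. Along a graded sequence (for $L=\Sigma^{1/2}$), the covariance matrix of $C_X\mathbf u/(\sigma\tau_{1j})$ tends to $H\diag(I_{m_1},0)H'$. By Markov's inequality these vectors are tight, and each weak accumulation point $P$ of their laws is carried by $F_1$. If $\psi$ is continuous $P$-almost everywhere, the portmanteau theorem shows that the power tends to $\int\psi\,dP$ along the corresponding subsequence. This is the argument of PP, and for $\dim F_1=1$ it returns their Theorem 2.7 in full generality.
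\end{remark}

\begin{remark}
\emph{(What is not settled)} Apart from the tests based on $T_B$, we have no explicit rate at the exceptional critical values $\kappa_l^\pm$. Theorem \ref{poly} gives only the form of the rate there, for semialgebraic tests. Also, tameness cannot simply be omitted from Theorem \ref{tame}. A dense invariant set of Lebesgue measure zero has power zero, although $K(\rho)=\R^n$ for every $\rho$.
\end{remark}

\section{An application to spatial error and spatial lag models}\label{spatial}

Let $W$ be any real $n\times n$ matrix such that $L(\rho)=(I_n-\rho W)^{-1}$ exists for $\rho\in[0,a)$. The spatial error model is \eqref{model} with this $L$. The spatial lag model is $\mathbf y=L(\rho)(X\beta+\sigma\z)$, and in that model we require tests to be invariant only under $y\mapsto\gamma y$, $\gamma\ne0$. In this section $\z$ denotes the original error vector, which we assume to have a Lebesgue density. Put $\w=\z$ in the error model and $\w=X\beta+\sigma\z$ in the lag model. In both models the power is $E\varphi(L(\rho)\w)$.

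If $1/a$ is an algebraically simple eigenvalue of $W$, let $f$ be a corresponding right eigenvector of unit length and $\ell$ the left eigenvector with $\ell'f=1$. We show in Appendix \ref{appB} that $R=\lim_{\rho\to a}L(\rho)(I_n-f\ell')$ then exists.

\begin{corollary}\label{sp}
\begin{enumerate}
\item In either model, let $\varphi=\one\{T_B>\kappa\}$ with $\lambda_1(B)\le\kappa<\lambda_m(B)$. Let $A_0$ be the first nonzero coefficient of $L(\rho)'AL(\rho)$, expanded in powers of $a-\rho$, with $A$ as in \eqref{A}. Then the power tends to $\Pr(\w'A_0\w>0)$. If the density of $\z$ is almost everywhere positive, the trap occurs if and only if $A_0$ is negative semidefinite.
\item In either model, let $1/a$ be an algebraically simple eigenvalue of $W$, and let the invariant test $\varphi$ have directional limits at $f$. Then the power tends to $E\varphi_f(\Pi_{f^\perp}R\w/\ell'\w)$. If the density of $\z$ is almost everywhere positive, this limit lies in $(0,1)$ unless $\varphi_f=0$ almost everywhere or $\varphi_f=1$ almost everywhere.
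\item In the error model with spherically symmetric $\z$, let $1/a$ be an algebraically simple eigenvalue of $W$, and let the invariant test $\varphi$ be constant near $f$. Then
\[
\lim_{\rho\to a}\frac{\pow(\rho)-\varphi(f)}{1-\rho/a}
=\frac1{\sqrt{2\pi}\,\|\ell\|}\;E\int_{\R}\big[\varphi(uf+R\,\Pi_{\ell^\perp}\G)-\varphi(f)\big]\,du .
\]
\end{enumerate}
\end{corollary}

Part 1 allows any multiplicity and any Jordan structure of the dominant eigenvalue, whereas PP require it to be simple. Part 2 settles, for all tame rejection regions, the boundary case in the lag model, which PP leave open after their Theorem 4.12. By Part 3, the power of a nontrivial Cliff--Ord test with $f$ outside the closure of its rejection region vanishes exactly linearly in $a-\rho$, whatever the sample size.

\section{An application to autoregressive errors}\label{ts}

Let the errors be stationary and Gaussian, and let $a=1$. Consider $\varphi=\one\{T_B>\kappa\}$ with $\lambda_1(B)<\kappa<\lambda_m(B)$, and let $A$ be as in \eqref{A}. Put $\iota=(1,\dots,1)'$ and $v=(0,1,\dots,n-1)'$. Below, $C$ denotes a positive finite constant that differs from case to case.

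\begin{corollary}\label{ar}
\begin{enumerate}
\item Let $\Sigma(\rho)=(\rho^{|i-j|})$ and $\iota'A\iota\ne0$. Let $\w$ be the random walk with $\w_1=0$ and $\w_i=\G_2+\dots+\G_i$. Then, as $\rho\to1$,
\[
\big|\pow(\rho)-\varphi(\iota)\big|\sim\frac{2\sqrt{1-\rho}}{\sqrt\pi\,|\iota'A\iota|}\;
E\sqrt{\max\big\{(\iota'A\w)^2-(\iota'A\iota)(\w'A\w),\,0\big\}} .
\]
\item Let $n\ge3$, and let the errors satisfy $\mathbf u_i=2\rho\mathbf u_{i-1}-\rho^2\mathbf u_{i-2}+\sigma\boldsymbol\varepsilon_i$ with independent standard normal innovations $\boldsymbol\varepsilon_i$.
\begin{enumerate}
\item If $\iota\in\spn(X)$ and $v'Av\ne0$, then $|\pow(\rho)-\varphi(v)|\sim C(1-\rho)^{1/2}$.
\item If $\iota'A\iota<0$ and $A$ is indefinite on $\spn(\iota,v)$, then $\pow(\rho)\sim C(1-\rho)$.
\item If $A$ is negative definite on $\spn(\iota,v)$, then $\pow(\rho)\sim C(1-\rho)^2$.
\end{enumerate}
\end{enumerate}
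\end{corollary}

Part 1 supplies the rate and the constant in the theorem of \citet{K85}. For first-order autoregressions, an intercept rules out the trap (\citealp{Z89}; PP, Corollary 5.1). Part 2(a) shows that this protection is lost for a double root, where (C2) fails: the trap then occurs whenever $v'Av<0$.

\appendix

\section{Proofs for Section \ref{general}}\label{appA}

We use two elementary facts. First, the supremum of a Borel function of two variables over one of them is Lebesgue measurable, because projections of Borel sets are. Second, if $S_j$ are Borel cones, then $\vol(S_j\cap\BB)\to0$ implies $\Pr(\z\in S_j)\to0$, by absolute continuity. The converse holds if $g>0$ almost everywhere.

\medskip
\textbf{Proof of Lemma \ref{subseq}:} Take singular value decompositions
\[
C_XL(\rho_j)=O_j\diag(\sigma_{1j},\dots,\sigma_{mj})U_j,\qquad \sigma_{1j}\ge\dots\ge\sigma_{mj}>0 .
\]
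Pass to a subsequence along which $O_j$, $U_j$, and all ratios $\sigma_{i+1,j}/\sigma_{ij}$ converge. Cut $\{1,\dots,m\}$ into blocks at those places where the ratio tends to zero, and let $\tau_{lj}$ be the largest singular value in block $l$. Then $H_j=O_j\diag(\sigma_{1j},\dots,\sigma_{mj})D_j^{-1}$ has a nonsingular limit. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{flag}:} 1. Write $F=F_1$. The matrices $M_j=H_jD_jU_j/\tau_{1j}$ converge to $M=H\diag(I_{m_1},0)U$, which maps $\R^n$ onto $F$. By invariance $\pow(\rho_j)=E\psi(M_j\z)$, and $\nu_1$ is the law of $M\z$. For $x\in F$ and $\eta>0$ put
\[
\omega_\eta(x)=\sup\{|\psi(x+h)-\psi(x)|:h\in F^\perp,\ \|h\|<\eta\}.
\]
Then
\[
|\psi(M_j\z)-\psi(M\z)|\le\one\{\|\Pi_{F^\perp}M_j\z\|\ge\eta\}+\omega_\eta(\Pi_FM_j\z)+|\psi(\Pi_FM_j\z)-\psi(M\z)| .
\]
Here $\Pi_{F^\perp}M_j\to0$ and $\Pi_FM_j\to M$. By Lemma \ref{linear}, the expectation of the right-hand side tends to $E\omega_\eta(M\z)$. This tends to zero as $\eta\downarrow0$, because $\omega_\eta\to0$ almost everywhere on $F$ and $M\z$ has a density on $F$.

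2. Put $\chi=\psi-\psi_0$, and let $p_j$ be the density of $U_j\z$. Complete $U_j$ to an orthogonal matrix by a $k\times n$ matrix $\tilde U_j$, chosen so that $\tilde U_j$ converges. Then $p_j(x)=\int_{\R^k}p(U_j'x+\tilde U_j'w)\,dw$, with no integration if $k=0$. Since $g$ is continuous, this formula and dominated convergence give
\begin{equation}\label{dens}
p_j\le(\sup g)\gamma_m,\qquad p_j(x_j)\to p_U(x)\ \text{ whenever }x_j\to x\ne0 .
\end{equation}
Write $D_j/\tau_{lj}=\diag(E_j^{-1},I_{m_l},S_j)$, conformably with $(x_-,x_0,x_+)$. Then $E_j\to0$, $S_j\to0$, and $\det E_j=\delta_{lj}$. By invariance, $\pow(\rho_j)-\psi_0=\int\chi(H_jD_jx/\tau_{lj})p_j(x)\,dx$. Replacing $x_-$ by $E_jx_-$, we obtain
\begin{equation}\label{scaled}
\frac{\pow(\rho_j)-\psi_0}{\delta_{lj}}=\int_{\R^m}f_j(x)\,dx,\qquad
f_j(x)=\chi\big(H_j(x_-,x_0,S_jx_+)\big)\,p_j(E_jx_-,x_0,x_+).
\end{equation}

We first dominate $f_j$. We claim that there is a constant $C$ such that, for all large $j$, $f_j(x)\ne0$ implies $\|x_-\|\le C\|(x_0,x_+)\|$. If not, then along a subsequence there are points $x^{(j)}$ with $f_j(x^{(j)})\neq0$ and $\|(x^{(j)}_0,x^{(j)}_+)\|/\|x^{(j)}_-\|\to0$. Divide the corresponding arguments of $\chi$ by $\|x_-^{(j)}\|$. This produces points at which $\chi\neq0$ and which accumulate at some $H(u,0,0)$ with $\|u\|=1$. That point lies in $F_{l-1}\setminus\{0\}$, near which $\chi$ vanishes. This contradiction proves the claim. With \eqref{dens}, the claim gives, for large $j$,
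\begin{equation}\label{dom}
|f_j(x)|\le(\sup g)\exp\Big(-\frac{\|x\|^2}{2(1+C^2)}\Big).
\end{equation}

Next we change variables so that the argument of $\chi$ moves only orthogonally to $F_l$. Define a linear map $\Psi_j:x\mapsto\tilde x$ by
\[
H(\tilde x_-,\tilde x_0,0)=\Pi_{F_l}H_j(x_-,x_0,S_jx_+),\qquad\tilde x_+=x_+ .
\]
Then $\Psi_j\to I_m$. For $x=\Psi_j^{-1}\tilde x$, the argument of $\chi$ in \eqref{scaled} equals $H(\tilde x_-,\tilde x_0,0)+h_j$, where
\[
h_j=\Pi_{F_l^\perp}H_j\diag(I_{d_l},S_j)\Psi_j^{-1}\tilde x\in F_l^\perp
\]
tends to zero for each fixed $\tilde x$. Continuity across $F_l$ and \eqref{dens} now give
\[
f_j(\Psi_j^{-1}\tilde x)\to\chi\big(H(\tilde x_-,\tilde x_0,0)\big)\,p_U(0,\tilde x_0,\tilde x_+)
\]
for almost every $\tilde x$. By \eqref{dom}, the functions $f_j\circ\Psi_j^{-1}$ have a common integrable majorant for large $j$. Since $\det\Psi_j\to1$, dominated convergence and \eqref{nu} prove both assertions. $\blacksquare$

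\medskip
\textbf{Proof of Corollary \ref{stair}:} Write $t(x)=T(C_X'x)$, and take $l=1$ in Part 1. Call $\kappa$ regular if $\{x\in F_l:t(x)=\kappa\}$ is a null set in $F_l$. These sets are disjoint, so all but countably many $\kappa$ are regular. In each of the stated ranges $t$ is not constant on $F_l\setminus\{0\}$, and hence $\dim F_l\ge2$ and $F_l\setminus\{0\}$ is connected. If $T$ is analytic, every $\kappa$ in these ranges is therefore regular.

For regular $\kappa$, the function $\psi=\one\{t>\kappa\}$ is continuous across $F_l$. Near $F_{l-1}\setminus\{0\}$ it equals zero in Part 2 and one in Part 3. So Theorem \ref{flag} applies. Since $g>0$, the measure $\nu_l$ charges every nonempty open subset of $F_l$, and both $\{t>\kappa\}$ and $\{t<\kappa\}$ contain such a subset. This proves all claims for regular $\kappa$. Any other $\kappa$ lies between two regular values in the same range, and the power is monotone in $\kappa$. $\blacksquare$

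\medskip
\textbf{Proof of Theorem \ref{tame}:} Put $\Phi_\rho=L(\rho)^{-1}\Phi$ and $Z_\rho=L(\rho)^{-1}Z$. The set $Z_\rho$ is closed and null, contains the boundary of $\Phi_\rho$, and satisfies the component bound with the same $N$. Let $Z_\rho(\varepsilon)=\{x\in\BB:\dist(x,Z_\rho)\le\varepsilon\}$. By Lemma \ref{tube},
\begin{equation}\label{tubeu}
\vol Z_\rho(\varepsilon)\le84^nN\varepsilon\qquad\text{for all }\rho\text{ and all }0<\varepsilon\le1 .
\end{equation}
A ball that meets both $\Phi_\rho$ and its complement must meet $Z_\rho$.

1. A point of $\BB\setminus K$ lies outside $\Phi_{\rho_j}$ for all large $j$. Hence $\vol(\BB\cap\Phi_{\rho_j}\setminus K)\to0$. Now fix $0<\varepsilon\le 1$. For large $j$, every point of $K\cap\BB$ is at distance less than $\varepsilon$ from $\Phi_{\rho_j}$, so that $\BB\cap K\setminus\Phi_{\rho_j}\subseteq Z_{\rho_j}(\varepsilon)$. By \eqref{tubeu}, the symmetric difference of the cones $K$ and $\Phi_{\rho_j}$ therefore has volume tending to zero within $\BB$. Thus $\pow(\rho_j)=\Pr(\z\in\Phi_{\rho_j})\to\Pr(\z\in K)$. The statement on accumulation points follows by compactness.

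2. Let $x$ be a boundary point of $K$ with $\|x\|<1$, and let $0<\varepsilon\le1$. The open $\varepsilon$-ball around $x$ contains a point of $\BB\setminus K$, which lies outside $\Phi_{\rho_j}$ for large $j$. The ball also meets $\Phi_{\rho_j}$ for large $j$. Hence $x\in Z_{\rho_j}(\varepsilon)$ for all large $j$. By Fatou's lemma and \eqref{tubeu}, these points $x$ form a set of volume at most $84^nN\varepsilon$. So the boundary of the cone $K$ is a null set, and $K$ is null if and only if its interior is empty. The complement of $K$ is open, so it is null only if it is empty. Since $\z$ has an almost everywhere positive density, the trichotomy follows.

Finally, $\pow(\rho_j)\to0$ if and only if $\vol(\Phi_{\rho_j}\cap\BB)\to0$. By the volume bounds proved next, this is equivalent to $r(\rho_j)\to0$.

3. In the elliptical case $\pow(\rho)=\vol(\Phi_\rho\cap\BB)/\vol\BB$, and this ratio is at least $r(\rho)^n$. The upper bound is trivial if $r(\rho)=1$, so let $r(\rho)<\varepsilon\le1$. Take $x\in\Phi_\rho$ with $\|x\|\le1-\varepsilon$. The open $\varepsilon$-ball around $x$ lies in $\BB$, so it cannot be contained in $\Phi_\rho$. Hence $x\in Z_\rho(\varepsilon)$. It follows that $\vol(\Phi_\rho\cap\BB)\le84^nN\varepsilon+n\varepsilon\vol\BB$. Now let $\varepsilon\downarrow r(\rho)$. $\blacksquare$

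\medskip
\textbf{Proof of Theorem \ref{poly}:} 1. The normalized polynomials lie on the unit sphere of a finite-dimensional space. So convergent subsequences exist, and each $P_i^*$ is nonzero. Almost surely $P_i^*(\z)\ne0$ for all $i$, and then $\sgn P_i(L(\rho_j)\z)=\sgn P_i^*(\z)$ for large $j$. Dominated convergence gives the claim.

2. The normalized polynomial converges to a positive multiple of the first nonzero coefficient, which gives the formula. For each fixed $z\in\R^n$, the function $P_i(L(\rho)z)$ has a Puiseux expansion, so its sign is constant for $\rho$ near $a$. Thus $\varphi(L(\rho)z)$ converges for every $z$, and dominated convergence applies to any distribution.

3. We use two facts on globally subanalytic functions, a class that contains the semialgebraic functions and is closed under composition.
\begin{itemize}
\item If $f(t,z)$ is globally subanalytic and integrable in $z$ for each $t$, then $\int f(t,z)\,dz$ is a finite sum of products of globally subanalytic functions of $t$ and logarithms of positive globally subanalytic functions of $t$ (\citealp{CLR00}; \citealp[Theorem 1.3]{CM11}).
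\item A globally subanalytic function of one variable $t$ is given for small $t>0$ by a convergent Puiseux series \citep{D86}.
\end{itemize}
Put $t=a-\rho$. On a small interval $(0,t_0)$ the function $\Sigma(a-t)$ is globally subanalytic, and hence so is its symmetric square root. The first fact therefore applies to
\[
\pow(\rho)=(\vol\BB)^{-1}\int_{\BB}\varphi\big(\Sigma(a-t)^{1/2}z\big)\,dz .
\]
The logarithm of a positive Puiseux series is a multiple of $\log t$ plus a Puiseux series. By the second fact, $\pow$ is thus, for small $t$, a finite sum $\sum_if_i(t)(\log t)^i$ with Puiseux series $f_i$. Such a sum either vanishes identically near zero or is asymptotic to $Ct^{\alpha_1}|\log t|^{\alpha_2}$ with $C\ne0$: take the smallest exponent $\alpha_1$ that occurs in any $f_i$, and the largest $i=\alpha_2$ for which it occurs. As $\pow$ is bounded, it has a limit. Now apply the same observation to $\pow-\pow(a-)$. This function tends to zero, so $\alpha_1>0$. $\blacksquare$

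\medskip
\textbf{Proof of Theorem \ref{direc}:} Put $\varepsilon(\rho)=c(\rho)^{-1}\lambda_n(\Sigma(\rho))^{-1/2}$. Then
\begin{equation}\label{split}
\lambda_n(\Sigma(\rho))^{-1/2}L(\rho)=e\,b(\rho)'+\varepsilon(\rho)\Lambda(\rho).
\end{equation}
By (C1) and (C2), we have $\|b(\rho)\|\to1$, $\Lambda(\rho)\Lambda(\rho)'\to V$, and $\varepsilon(\rho)^2\Lambda(\rho)\Lambda(\rho)'\to0$. Hence $\varepsilon(\rho)\to0$. For every accumulation point $(b,\Lambda)$, the vector $b$ has unit length and $\Lambda$ maps $\R^n$ onto $e^\perp$.

1. By compactness it suffices to show that $\pow(\rho_j)$ tends to \eqref{dirlim} whenever $(b_j,\Lambda_j)=(b(\rho_j),\Lambda(\rho_j))\to(b,\Lambda)$. The function $\varphi_e$ is unchanged by positive scaling of its argument. So \eqref{dirlim} equals $E\varphi_e(\mathbf s\Lambda\z)$, where $\mathbf s=\sgn(b'\z)$ is almost surely nonzero. For $h\in e^\perp$ put
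\[
\omega_\eta(h)=\sup_{0<r<\eta}|\varphi(e+rh)-\varphi_e(h)| .
\]
With probability tending to one, $\sgn(b_j'\z)=\mathbf s$ and $\mathbf r_j=\varepsilon(\rho_j)/|b_j'\z|<\eta$. On this event, \eqref{split} and invariance give $\varphi(L(\rho_j)\z)=\varphi(e+\mathbf r_j\mathbf s\Lambda_j\z)$, and therefore
\[
|\varphi(L(\rho_j)\z)-\varphi_e(\mathbf s\Lambda\z)|\le\sum_{\pm}\Big(\omega_\eta(\pm\Lambda_j\z)+|\varphi_e(\pm\Lambda_j\z)-\varphi_e(\pm\Lambda\z)|\Big).
\]
By Lemma \ref{linear}, the expectation of the right-hand side tends to $\sum_\pm E\omega_\eta(\pm\Lambda\z)$. This tends to zero as $\eta\downarrow0$, which proves the convergence.

Now let $\varphi=\one_\Phi$ with $\Phi$ tame, and take $h\in\R^n\setminus\{0\}$ outside the null set $\bigcup_{i\ge1}i(Z-e)$. The set $\{r:e+rh\in Z\}$ is a finite union of intervals and contains none of the points $1/i$. It therefore misses some interval $(0,r_0)$, on which $\varphi(e+rh)$ is then constant. So $\lim_{r\downarrow0}\varphi(e+rh)$ exists for almost every $h\in\R^n$. For small $r$ we have $\varphi(e+r(\gamma e+h))=\varphi(e+rh/(1+r\gamma))$, so existence of the limit depends only on $\Pi h$. By Fubini's theorem the limit exists for almost every $h\in e^\perp$.

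2. If $b\notin\spn(\Lambda')$, then $z\mapsto(b'z,\Lambda z)$ is a linear bijection onto $\R\times e^\perp$. Hence $\Lambda\z/b'\z$ has an almost everywhere positive density on $e^\perp$.

3. Replace $c(\rho)$ by the asymptotically equivalent function $(\tr V/\tr(\Pi\Sigma(\rho)\Pi))^{1/2}$. Then $\varepsilon(\rho)$ is continuous and positive, and it tends to zero. Every positive null sequence is therefore eventually of the form $\varepsilon(\rho_j)$ with $\rho_j\to a$.

The Gaussian vector $(b(\rho)'\G,\Lambda(\rho)\G)$ takes values in $\R\times e^\perp$. Its covariance tends to $\diag(1,V)$, which is nonsingular on that space, so its law converges in total variation. Let $f(x)=E\varphi(e+\exp(x)V^{1/2}\boldsymbol\zeta)$ for $x\in\R$, where $\boldsymbol\zeta$ is uniform on the unit sphere of $e^\perp$. By \eqref{split}, invariance, and the symmetry of $\boldsymbol\zeta$,
\[
\pow(\rho)=Ef(\log\varepsilon(\rho)+\log\mathbf R_1)+o(1),\qquad E\varphi(e+rV^{1/2}\w)=Ef(\log r+\log\mathbf R_2).
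\]
Here $\mathbf R_1$ is the ratio of independent $\chi_{n-1}$ and $\chi_1$ variables, and $\mathbf R_2=\|\w\|$. The variables $\log\mathbf R_1$ and $\log\mathbf R_2$ have densities, with characteristic functions
\[
\frac{\Gamma((n-1+it)/2)\,\Gamma((1-it)/2)}{\Gamma((n-1)/2)\,\Gamma(1/2)}\qquad\text{and}\qquad\frac{n-1}{n-1+it}.
\]
Neither has a real zero. Wiener's Tauberian theorem \citep[Theorem 9.7]{R91} states the following. If $f$ is bounded and measurable, and $(q*f)(x)\to\pi_0$ as $|x|\to\infty$ for one probability density $q$ whose Fourier transform has no zero, then the same holds for every probability density $q$. The statement remains true for $x\to-\infty$ alone, because resetting $f$ to $\pi_0$ on $(0,\infty)$ does not affect limits at $-\infty$. Applying it in both directions proves the equivalence. $\blacksquare$

\medskip
\textbf{Proof of Theorem \ref{quad}:} Consider first the elliptical case, and suppress $\rho$. Diagonalizing $\Omega^{1/2}(B-\kappa I_m)\Omega^{1/2}$ gives $\pow=\Pr(\sum_i\theta_i\G_i^2>0)$. Let $I$ be any set of $d$ indices with $\theta_i<0$, and let $\mathbf Q_I=\sum_{i\notin I}\theta_i\G_i^2$. The substitution $u_i=|\theta_i|^{1/2}\G_i$, $i\in I$, yields
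\begin{equation}\label{qid}
\pow\cdot\prod_{i\in I}|\theta_i|^{1/2}=(2\pi)^{-d/2}\,E\int_{\{u\in\R^d:\ \|u\|^2<\mathbf Q_I\}}\exp\Big(-\sum_{i\in I}\frac{u_i^2}{2|\theta_i|}\Big)du ,
\end{equation}
where the integral means $\one\{\mathbf Q_I>0\}$ if $d=0$.

Take $I=\{i:\theta_i<-1\}$. The coefficients of $\mathbf Q_I$ lie in $[-1,1]$, the first one equals one, and the exponential lies between $\exp(-\|u\|^2/2)$ and one. The right-hand side of \eqref{qid} is therefore at least $c_m=\Pr(\G_1^2>\G_2^2+\dots+\G_m^2)$. A ball of radius $r$ in $\R^d$ has volume $\pi^{d/2}r^d/\Gamma(d/2+1)$. So the right-hand side is at most
\[
C_m=\max_{0\le d<m}\frac{E\|\G\|^d}{2^{d/2}\,\Gamma(d/2+1)},\qquad \G\in\R^m .
\]
For general $g$, the power lies between $\inf g$ and $\sup g$ times the elliptical power. This proves Part 1.

If $g>0$ almost everywhere, the power tends to zero if and only if the elliptical power does. This happens if and only if $\Delta(\rho_j)\to0$, that is, if and only if $\theta_m(\rho_j)\to-\infty$. This proves Part 2.

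For Part 3, use \eqref{qid} with the set $I$ of the statement. The exponential tends to one, and $\mathbf Q_I\to\mathbf Q$, which is almost surely nonzero. Also $\mathbf Q_I\le\|\G\|^2$. Dominated convergence gives the stated constant, which is positive because $\theta_1^*=1$. $\blacksquare$

\medskip
\textbf{Proof of Proposition \ref{opt}:} Integration in polar coordinates shows that $C_X\mathbf y/\|C_X\mathbf y\|$ has the density
\[
(\det\Omega(\rho))^{-1/2}\big(x'\Omega(\rho)^{-1}x\big)^{-m/2}=(\det\Xi(\rho))^{1/2}\big(x'\Xi(\rho)x\big)^{-m/2}
\]
with respect to $\upsilon$ on the unit sphere of $\R^m$. Under the null this density is one. Write $\Xi_j=\Xi(\rho_j)$. Since $\Xi\ne I_m$ has largest eigenvalue one, the distribution function of $x'\Xi x$ under $\upsilon$ is continuous, and it is strictly increasing on $[\lambda_1(\Xi),1]$. The same holds for $\Xi_j$ when $j$ is large. The $\alpha$-quantile $q_j$ of $x'\Xi_jx$ therefore converges to the $\alpha$-quantile $q$ of $x'\Xi x$, and $q>\lambda_1(\Xi)\ge0$.

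By the Neyman--Pearson lemma, the best invariant test against $\rho_j$ accepts on $\{x'\Xi_jx\ge q_j\}$. The test based on $T_{-\Xi}$ accepts on $\{x'\Xi x\ge q\}$. On both sets $x'\Xi_jx\ge q/2$ for large $j$. By bounded convergence, both type II errors, divided by $(\det\Xi_j)^{1/2}$, tend to
\[
C=\int_{\{x'\Xi x\ge q\}}(x'\Xi x)^{-m/2}\,d\upsilon\in(0,\infty).
\]
The remaining claims follow from $\overline{\pow}\ge\alpha$ and $\det\Xi_j\to\det\Xi$. $\blacksquare$

\section{Proofs for Sections \ref{spatial} and \ref{ts}}\label{appB}

\textbf{Proof of Corollary \ref{sp}:} We apply the general results with $k=0$ and with $\w$ in place of $\z$. The function $L$ is rational and $A\neq0$. Part 1 therefore follows from Theorem \ref{poly} with the single polynomial $y'Ay$.

For Parts 2 and 3 put $t=1-\rho/a$. The space $\ell^\perp$ is invariant under $W$, and $1/a$ is not an eigenvalue of the restriction of $W$ to it. The matrix $I_n-f\ell'$ projects onto $\ell^\perp$ along $f$. Hence
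\[
L(\rho)=t^{-1}f\ell'+R(\rho),\qquad R(\rho)=L(\rho)(I_n-f\ell')\to R,
\]
where $Rf=0$ and $R$ maps $\ell^\perp$ bijectively onto itself. Since $f\notin\ell^\perp$, the matrix $\Pi_{f^\perp}R$ has rank $n-1$. Thus (C1) and (C2) hold with $e=f$ and $c\equiv1$, and
\[
(b(\rho),\Lambda(\rho))\to(b,\Lambda)=(\ell/\|\ell\|,\ \Pi_{f^\perp}R).
\]
We have $b\notin\spn(\Lambda')$, because $\Lambda f=0$ while $b'f\ne0$. Theorem \ref{direc} now gives Part 2.

Let the columns of $O$ be an orthonormal basis of $\ell^\perp$, and put $U=(b:O)'$. Then
\[
L(\rho)=H(\rho)\diag(\|\ell\|/t,\,I_{n-1})\,U,\qquad H(\rho)=\big(f+tR(\rho)b/\|\ell\|:R(\rho)O\big)\to(f:RO),
\]
and the limit is nonsingular. So every sequence $\rho_j\to a$ is graded, with $F_1=\spn(f)$, $F_2=\R^n$, and $\delta_2=t/\|\ell\|$. Part 3 follows from Theorem \ref{flag} with $l=2$, since $O\G$ has the same law as $\Pi_{\ell^\perp}\G$. $\blacksquare$

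\medskip
\textbf{Proof of Corollary \ref{ar}:} The errors are Gaussian, so we may choose any square root $L(\rho)$ of $\Sigma(\rho)$. We have $\varphi(y)=\one\{y'Ay>0\}$, and $A$ is indefinite.

1. Take $k=0$ and $L(\rho)=H(\rho)\diag(1,\sqrt{1-\rho^2}\,I_{n-1})$, where $H(\rho)$ is lower triangular with entries $\rho^{i-j}$ for $i\ge j$. This has the form \eqref{graded}, with $F_1=\spn(\iota)$, $F_2=\R^n$, and $\delta_2=\sqrt{1-\rho^2}$. Theorem \ref{flag} gives
\[
\frac{|\pow(\rho)-\varphi(\iota)|}{\sqrt{1-\rho^2}}\to\frac1{\sqrt{2\pi}}\,E\int_\R|\varphi(u\iota+\w)-\varphi(\iota)|\,du ,
\]
and the limit is positive because $A$ is indefinite. The inner integral is the distance between the real roots of $u\mapsto u^2\iota'A\iota+2u\,\iota'A\w+\w'A\w$, or zero if there are none. Together with $1-\rho^2\sim2(1-\rho)$, this gives the formula.

2. Let $\sigma=1$ and $t=1-\rho$, and let $\nabla$ be the difference operator. From $\mathbf u_i=\sum_{h\ge0}(h+1)\rho^h\boldsymbol\varepsilon_{i-h}$ we get
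\[
\operatorname{Var}(\mathbf u_i)=\frac{1+\rho^2}{(1-\rho^2)^3}\sim\frac1{4t^3},\qquad
\operatorname{Var}(\nabla\mathbf u_i)=\frac{2(1-\rho)^2}{(1-\rho^2)^3}\sim\frac1{4t}.
\]
Since $\operatorname{Cov}(\mathbf u_1,\nabla\mathbf u_2)=-\operatorname{Var}(\nabla\mathbf u_2)/2$, the correlation of $\mathbf u_1$ and $\nabla\mathbf u_2$ tends to zero. Furthermore,
\[
\nabla^2\mathbf u_i=\boldsymbol\varepsilon_i-2t\nabla\mathbf u_{i-1}-t^2\mathbf u_{i-2},
\]
and the last two terms have variance $O(t)$. Put
\[
\boldsymbol\xi=(\mathbf u_1,\nabla\mathbf u_2,\nabla^2\mathbf u_3,\dots,\nabla^2\mathbf u_n)',\qquad D=\diag(t^{-3/2}/2,\ t^{-1/2}/2,\ I_{n-2}).
\]
The covariance matrix of $D^{-1}\boldsymbol\xi$ then tends to $I_n$, and so does its lower triangular Cholesky factor $\Theta$. For small $t$ the diagonal of $D$ is nonincreasing, so that also $D\Theta D^{-1}\to I_n$. We have $\mathbf u=H\boldsymbol\xi$ for a fixed nonsingular matrix $H$ whose first two columns are $\iota$ and $v$. With $k=0$, the factorization $L(\rho)=(HD\Theta D^{-1})D$ thus has the form \eqref{graded}, and
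\[
F_1=\spn(\iota),\qquad F_2=\spn(\iota,v),\qquad F_3=\R^n,\qquad\delta_2=t,\qquad\delta_3=4t^2 .
\]
Claims (b) and (c) follow from Theorem \ref{flag} with $l=2$ and $l=3$, respectively. Indeed, in each case $\varphi$ vanishes near $F_{l-1}\setminus\{0\}$, is continuous at almost every point of $F_l$, and equals one on a nonempty open subset of $F_l$.

For (a), replace $X$ by $\iota$. Then $C_\iota\mathbf u$ is a fixed nonsingular transform of $(\boldsymbol\xi_2,\dots,\boldsymbol\xi_n)'$. The same argument, applied to this subvector, gives \eqref{graded} with $F_1=\spn(C_\iota v)$, $F_2=\R^{n-1}$, and $\delta_2=2t^{1/2}$. As $A\iota=0$ and $v'Av\neq0$, the function $\psi$ equals $\varphi(v)$ near $F_1\setminus\{0\}$. Theorem \ref{flag} applies with $l=2$, and the constant is nonzero because $A$ is indefinite. $\blacksquare$

\section{Auxiliary results}\label{appC}

Both lemmata are of a standard kind. We prove them in the form used above.

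\begin{lemma}\label{linear}
Let $\z$ have a Lebesgue density on $\R^n$. Let $M_j\to M$ be linear maps from $\R^n$ to a Euclidean space $F$, with $M$ surjective. Then $E|f(M_j\z)-f(M\z)|\to0$ for every bounded Lebesgue measurable function $f$ on $F$.
\end{lemma}

\textbf{Proof:} Choose a linear map $\tilde M$ such that $(M,\tilde M)$ is a bijection. Then $(M_j,\tilde M)$ is a bijection for large $j$, and the density of $(M_j\z,\tilde M\z)$ converges in $L^1$ to that of $(M\z,\tilde M\z)$. This is clear if the density of $\z$ is continuous with compact support, and it follows in general by $L^1$-approximation. Hence the law of $M_j\z$ converges in total variation to that of $M\z$. For bounded continuous $f_0$ we have $E|f_0(M_j\z)-f_0(M\z)|\to0$, and therefore
\[
\limsup_jE|f(M_j\z)-f(M\z)|\le2E|f(M\z)-f_0(M\z)| .
\]
The right-hand side can be made arbitrarily small by the choice of $f_0$. $\blacksquare$

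\begin{lemma}\label{tube}
Let $Z\subseteq\R^n$ be a closed null set whose intersection with any affine subspace has at most $N$ connected components. Then $\vol\{x\in\BB:\dist(x,Z)\le\varepsilon\}\le84^nN\varepsilon$ for $0<\varepsilon\le1$.
\end{lemma}

\textbf{Proof:} Since $Z$ is null, there is an axis-parallel cubical grid of mesh $\varepsilon$ with no vertex in $Z$. Consider the closed grid cubes that meet $Z\cap2\BB$. They lie in $[-3,3]^n$. In each of them choose a face $S$ of smallest dimension $i$ that meets $Z$, possibly the cube itself. Then $1\le i\le n$, and $Z$ misses the relative boundary of $S$. So $Z\cap S$ is both open and closed in the intersection of $Z$ with the affine hull of $S$. The relative interior of $S$ thus contains a whole component of that intersection.

Distinct faces have disjoint relative interiors. Each $i$-dimensional grid plane therefore contains at most $N$ chosen faces of dimension $i$. At most $\binom ni(7/\varepsilon)^{n-i}$ such planes meet $[-3,3]^n$, and each face belongs to at most $2^n$ cubes. Summing over $i\ge1$, we find that there are at most $4^nN(7/\varepsilon)^{n-1}$ cubes. The concentric cubes of side $3\varepsilon$ cover the set in question, and the bound follows. $\blacksquare$

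\end{document}
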